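\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\def\uu{\mathbf{u}}
\def\vv{\mathbf{v}}
\def\xx{\mathbf{x}}
\def\CR{\mathrm{E}}

\begin{document}

\begin{frontmatter}

\title{On two conjectures of Ilie and Shallit\\ about the generalized repetition threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized repetition threshold $R(k,\ell)$ is the least critical exponent of a $k$-ary sequence when only periods at least $\ell$ are counted. Dejean's theorem gives $R(k,1)$. In 2003, Ilie and Shallit conjectured formulas for $R(k,2)$ and $R(3,\ell)$. We decide both for all but finitely many values of the parameter. The first formula, $R(k,2)=1+1/(\lfloor 3k/2\rfloor-2)$, holds for every $k>1200$. The second, $R(3,\ell)=1+1/\ell$, fails for every $\ell>1804$, because $R(3,\ell)\geq 1+4/(3\ell+1804)$.
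\end{abstract}

\begin{keyword}
generalized repetition threshold \sep Dejean's theorem \sep critical exponent \sep projection \sep Pansiot word
\end{keyword}

\end{frontmatter}

\section{Introduction}

In \cite{IS03}, Ilie and Shallit asked how small the exponents of repetitions in a $k$-ary sequence can be if repetitions with period less than $\ell$ are ignored. The resulting number $R(k,\ell)$ is called the generalized repetition threshold; it is defined in Section~\ref{sec:prelim}. The case $\ell=1$ is the subject of Dejean's conjecture \cite{Dej72}, which says that $R(k,1)=k/(k-1)$ for $k\geq5$. Carpi \cite{Car07} proved it for all large alphabets, and the last cases were settled in \cite{CR11,Rao11}.

Ilie and Shallit proposed two further infinite families of values. One is the analogue of Dejean's conjecture for $\ell=2$, and the other concerns three letters.

\begin{conjecture}[\cite{IS03}, Conjecture 2]\label{conj:two}
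$$
R(k,2)=\begin{cases}(3k-2)/(3k-4)&\text{if $k$ is even},\\ (3k-3)/(3k-5)&\text{if $k$ is odd}.\end{cases}
$$
\end{conjecture}

\begin{conjecture}[\cite{IS03}, Conjecture 3; see also \cite{IOS05}]\label{conj:three}
$R(3,\ell)=1+1/\ell$ for every $\ell\geq2$.
\end{conjecture}

Throughout the paper we put
\begin{equation}\label{eq:m}
m=\lfloor 3k/2\rfloor-2,
\end{equation}
so that the value in Conjecture~\ref{conj:two} is $1+1/m$.

Ilie, Ochem and Shallit \cite{IOS05} determined $R(k,\ell)$ for a few small pairs, among them $R(3,2)=3/2$. Fiorenzi, Ochem and Vaslet \cite{FOV11} gave general lower and upper bounds. Rumyantsev \cite{Rum10} showed that $R(k,\ell)-1$ has the order of magnitude $1/(k\ell)$. These estimates decide neither conjecture. As far as we know, only finitely many exact values with $\ell\geq2$ have been found so far.

We prove Conjecture~\ref{conj:two} for $k>1200$ and disprove Conjecture~\ref{conj:three} for $\ell>1804$. For one step of the upper bound on $R(k,2)$ we borrow the idea of lifting to a larger alphabet, by which Dvo\v{r}\'akov\'a, Kreczman and Pelantov\'a \cite{DKP25} bound repetitions in Thue-Morse-like sequences. They view such a sequence as a projection of a sequence over letters $a$ and their twins $a'$. Apart from its two ends, a repetition lifts to a sequence whose critical exponent is known, and the few repetitions not excluded in this way are checked in a table. Our sequence can be written in a similar form. A repetition is lifted twice: first to the alphabet with twins, and then to a Dejean sequence over a still larger alphabet.

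Two other ingredients come from work on Dejean's conjecture. Once twins are identified, our sequence is a word of the kind introduced by Pansiot \cite{Pan84}, and we arrange it in rows in the spirit of the cylindric representation of Shur and Gorbunova \cite{SG10}. Controlling such a word by an auxiliary sequence with few repetitions is also Carpi's strategy \cite{Car07}.

Section~\ref{sec:u} constructs the sequence with twins, and Section~\ref{sec:projection} studies its projection. Section~\ref{sec:two} adds the matching lower bound, and Section~\ref{sec:three} treats Conjecture~\ref{conj:three}. The two lower bounds are proved by counting arguments that do not depend on the construction.

\section{Preliminaries}\label{sec:prelim}

Let $\xx=x_0x_1x_2\cdots$ be a \textit{sequence} over a finite alphabet. A word $w$ of length $|w|$ is a \textit{factor} of $\xx$ if $w=x_i\cdots x_{i+|w|-1}$ for some $i$, and then $i$ is an \textit{occurrence} of $w$. A \textit{run} is a maximal block of consecutive equal letters. Intervals $[s,t]$ consist of integers.

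A non-empty factor $w$ is \textit{repeated at distance} $p\geq1$ if it has occurrences $i$ and $i+p$ for some $i$. Equivalently, the factor $x_i\cdots x_{i+p+|w|-1}$ begins with $w$ and has period $p$. The corresponding \textit{exponent} is $1+|w|/p$. As in \cite{IS03}, the period need not be minimal. We put
$$
\CR_\ell(\xx)=1+\sup\Bigl\{\frac{|w|}{p}: w\text{ is repeated in $\xx$ at a distance }p\geq\ell\Bigr\}.
$$
Thus $\CR_1$ is the usual critical exponent. The \textit{generalized repetition threshold} is
$$
R(k,\ell)=\inf\{\CR_\ell(\xx): \xx\text{ is a sequence over $k$ letters}\}.
$$

A sequence, one-sided or two-sided, is \textit{uniformly recurrent} if each of its factors occurs with bounded gaps. Every subshift contains a minimal one. Hence for every $\xx$ there is a uniformly recurrent two-sided sequence all of whose factors are factors of $\xx$.

We need Dejean's theorem only for large alphabets.

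\begin{theorem}[\cite{Car07}]\label{thm:carpi}
For every $d\geq33$ there is a sequence $\vv$ over $d$ letters such that $p\geq(d-1)|w|$ whenever $w$ is repeated in $\vv$ at distance $p$.
\end{theorem}

\section{A sequence $\uu$ over an alphabet with twins}\label{sec:u}

In this section and the next, we fix $k>1200$ and put
$$
K=k-1,\qquad n=\lceil\log_2(5k)\rceil .
$$
Then $n\geq13$ and
\begin{equation}\label{eq:room}
\lfloor K/6\rfloor\geq14n+18 .
\end{equation}
For $n=13$ this says that $K\geq1200$. For $n\geq14$ it follows from $k>2^{n-1}/5$.

We also fix a sequence $\vv=v_0v_1\cdots$ as in Theorem~\ref{thm:carpi} over the alphabet $\{\mathtt L,\mathtt R\}^n$, which has at least $5k$ letters.

\subsection{Cells and their weights}

Consider two words of lengths $7$ and $4$,
$$
S=\mathtt{P1LR1P2},\qquad T=\mathtt{P1P2}.
$$
Every integer at least $18$ is a sum of sevens and fours. By \eqref{eq:room}, we can therefore choose a word $\tau=\tau_1\cdots\tau_6$ of length $K$ such that
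$$
\tau_i=S^{g_i}T^{h_i},\qquad g_i\geq2n,\qquad |\tau_i|\in\{\lfloor K/6\rfloor,\lceil K/6\rceil\}.
$$

We call the integers \textit{cells}. The cell $\rho K+c$, where $0\leq c<K$, lies in \textit{row} $\rho$ and \textit{column} $c$. Its \textit{type} is the symbol of $\tau$ at position $c$, counted from $0$. The words $\tau_i$ cut every row into six \textit{segments}. We number all segments consecutively, so that segment $0$ starts with cell $0$.

A cell of type $\mathtt P$ is a \textit{post}, and two consecutive cells of types $\mathtt{LR}$ form a \textit{switch}. Number the posts and switches of row $\rho$ together, from left to right, by $\rho,\rho+1,\rho+2,\dots$, and call them \textit{even} or \textit{odd} accordingly. Parity thus alternates along each row, and also from one row to the next.

Every cell will be either \textit{resting} or \textit{moving}. Posts are resting, and cells of types $\mathtt1$ and $\mathtt2$ are moving. In each switch exactly one cell is resting. To choose it, note that consecutive switches of a segment are separated by two posts. They have opposite parities, so every segment contains at least $n$ odd switches.
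\begin{itemize}
\item In segment $q\geq0$, the types of the resting cells of the first $n$ odd switches are the $n$ components of $v_q$.
\item In every other odd switch, the resting cell has type $\mathtt L$.
\item An even switch copies the choice of the odd switch that lies in the same columns of the next row.
\end{itemize}

The \textit{weight} of a cell $j$ is $\lambda(j)=1$ if $j$ has type $\mathtt1$, is an odd post, or is the resting cell of an odd switch. In all other cases $\lambda(j)=2$.

\begin{observation}\label{obs:basic}
The cells have the following properties.
\begin{enumerate}
\item\label{it:pattern} No two consecutive cells are resting, and no three consecutive cells are moving.
\item\label{it:alternate} The weights of successive moving cells alternate, and every segment contains an even number of moving cells. Within a row, the weights of successive resting cells alternate as well.
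\item\label{it:below} If $j$ is resting, then $\lambda(j+K)=3-\lambda(j)$. If $j$ is moving, then $\lambda(j+K)=\lambda(j)$.
\item\label{it:segment} The total weight of a segment is at most $(k+6)/4$.
\item\label{it:decode} If segments $q,q'\geq0$ lie in the same columns and have the same sequence of weights, then $v_q=v_{q'}$.
\end{enumerate}
\end{observation}

\begin{proof}
Items~\ref{it:pattern} and~\ref{it:alternate} can be read from $S$ and $T$, whose moving cells have weights $1,2,1,2$ and $1,2$.

Item~\ref{it:below} is clear outside switches. Both cells of an even switch have weight $2$. In the next row the same column rests, and it has weight $1$ there, while the other column keeps weight $2$. In an odd switch the resting cell has weight $1$ and the moving cell has weight $2$, and in the next row both weights are $2$.

By Item~\ref{it:alternate}, a segment has weight at most $\frac32\cdot\frac{K+5}{6}+\frac12=\frac{k+6}{4}$. This is Item~\ref{it:segment}.

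Finally, the odd switches are exactly those with two different weights, and their resting cells are those of weight $1$. This gives Item~\ref{it:decode}.
\end{proof}

\subsection{The letters}

For a moving cell $j$, let $j^+$ be the next moving cell. Define $\sigma:\Z\to\Z$ by
$$
\sigma(j)=\begin{cases}j+K&\text{if $j$ is resting},\\ j^++K&\text{if $j$ is moving}.\end{cases}
$$
The cell $\sigma(j)$ will carry the next occurrence of the letter in cell $j$, up to taking its twin.

\begin{lemma}\label{lem:sigma}
The map $\sigma$ is a bijection with exactly $k$ orbits. Every cell $j$ satisfies
$$
K\leq\sigma(j)-j\leq K+2,\qquad \lambda(\sigma(j))=3-\lambda(j),\qquad \sigma(j+1)\neq\sigma(j)+1 .
$$
\end{lemma}

\begin{proof}
The map $j\mapsto\sigma(j)-K$ fixes the resting cells and permutes the moving ones, so $\sigma$ is a bijection. The bounds on $\sigma(j)-j$ follow from Item~\ref{it:pattern} of Observation~\ref{obs:basic}. The statement about weights follows from Items~\ref{it:alternate} and~\ref{it:below}.

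Each orbit contains exactly one cell $j$ with $j<0\leq\sigma(j)$. These cells are $-K,\dots,-1$ and the last moving cell before $-K$. Hence there are $K+1=k$ orbits.

The cells $j,j+1$ are resting and moving, or moving and resting, or both moving. By Item~\ref{it:pattern}, the difference $\sigma(j+1)-\sigma(j)$ is then at least $2$, equal to $-1$, or equal to $2$, respectively.
\end{proof}

Let $\A$ be the set of the $k$ orbits, and give each $a\in\A$ a \textit{twin} $a'$. If the cell $j\geq0$ lies in the orbit $a$, put
$$
u_j=\begin{cases}a&\text{if }\lambda(j)=1,\\ a'&\text{if }\lambda(j)=2.\end{cases}
$$
This defines $\uu=u_0u_1u_2\cdots$. Note that the orbit of a post is its whole column.

\subsection{Distances along an orbit}

\begin{lemma}\label{lem:gap}
For every cell $j$, the cells strictly between $j$ and $\sigma(j)$ have total weight at least $m-1$.
\end{lemma}

\begin{proof}
By \eqref{eq:m}, we have $m-1=\lfloor\frac32(K-1)\rfloor$.

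Let $j$ be resting. The $K-1$ cells in question correspond to the other cells $i$ in the row of $j$: we take $i$ if $i>j$, and $i+K$ if $i<j$. By Items~\ref{it:alternate} and~\ref{it:below} of Observation~\ref{obs:basic}, the weights coming from moving cells $i$ have average exactly $\frac32$.

The weights coming from resting cells $i$ form two alternating lists, one for $i>j$ and one for $i<j$. A list of even length has average $\frac32$ or is empty. If the first list has odd length, it has one surplus term $3-\lambda(j)$. If the second list has odd length, it has one surplus term $\lambda(j)$, by Item~\ref{it:below}. The total weight is therefore an integer that is at least $\frac32(K-1)-\frac12$. Thus it is at least $m-1$.

Now let $j$ be moving. If $j+1$ is resting, then $j<j+1<\sigma(j+1)<\sigma(j)$, and the claim follows from the claim for $j+1$. Otherwise $j-1$ is resting and $\sigma(j)=j+K+1$. The set of cells for $j$ then arises from the set for $j-1$ by removing $j$ and adding $j+K-1$ and $j+K$. This does not decrease the total weight.
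\end{proof}

\begin{lemma}\label{lem:round}
Let $j$ have type $\mathtt1$ or $\mathtt2$. If $r\geq1$ and $\sigma^r(j)$ lies in the column of $j$, then $r\geq(k+6)/2$.
\end{lemma}

\begin{proof}
List, in cyclic order, the columns of types $\mathtt1$ and $\mathtt2$ and the pairs of columns $\mathtt{LR}$. A copy of $S$ contributes four items, and a copy of $T$ contributes two. Thus the list has $(K+g_1+\dots+g_6)/2\geq(k+6)/2$ items. Along the orbit of $j$, each application of $\sigma$ either stays in the current item or passes to the next one. The first application passes to the next item, so a return requires a full round.
\end{proof}

\section{Repetitions in the projection $\pi(\uu)$}\label{sec:projection}

Define a morphism $\pi$ by
$$
\pi(a)=a,\qquad\pi(a')=aa\qquad(a\in\A),
$$
and put $\xx=\pi(\uu)$. This is a sequence over $k$ letters. The first lemma lifts a repetition from $\xx$ to $\uu$, with a loss of at most one letter of $\uu$ at each end.

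\begin{lemma}\label{lem:lift}
Let $w$ be repeated in $\xx$ at distance $p\geq2$, and let $w=a_0^{e_0}\cdots a_{h-1}^{e_{h-1}}$ be its decomposition into runs. There are cells $0\leq j<j'$ and positive integers $r_0,\dots,r_{h-1}$ such that, for $0\leq i<h$,
\begin{enumerate}
\item\label{it:orbit} $j'+i=\sigma^{r_i}(j+i)$ and $p\geq r_im$;
\item\label{it:weights} $e_i\leq\lambda(j+i)$ and $e_i\leq\lambda(j'+i)$, with equality in both if $0<i<h-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consecutive cells lie in different orbits, so the runs of $\xx$ are exactly the words $\pi(u_j)$. Let the two occurrences of $w$ start in the runs $\pi(u_j)$ and $\pi(u_{j'})$. Runs have length at most $2$ and $p\geq2$, so $j<j'$. Item~\ref{it:weights} follows, and $j+i$ and $j'+i$ both lie in the orbit $a_i$. This defines $r_i$.

By Lemma~\ref{lem:gap}, the distance from the last letter of a run to the first letter of the next run of the same letter is at least $m$. Hence $p\geq r_im$.
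\end{proof}

For the rest of this section we keep the notation of Lemma~\ref{lem:lift} and put $r=\max_i r_i$. Our aim is to prove $|w|\leq r$. For long factors we lift once more, from $\uu$ to $\vv$.

\begin{lemma}\label{lem:long}
If $h\geq2$ and one of the cells $j,\dots,j+h-1$ is a post, then $|w|\leq r$.
\end{lemma}

\begin{proof}
Applying Item~\ref{it:orbit} of Lemma~\ref{lem:lift} to the post gives $j'-j=\rho K$ with $1\leq\rho\leq r$. Let $t$ be the number of segments lying strictly between the segment of $j$ and the segment of $j+h-1$. By Item~\ref{it:segment} of Observation~\ref{obs:basic},
$$
|w|\leq(t+2)\,\frac{k+6}{4}.
$$
\begin{description}
\item[Case $t=0$.] One of the cells $j,\dots,j+h-1$ is adjacent to the post, so it has type $\mathtt1$ or $\mathtt2$. Its translate by $j'-j$ lies in the same column. Lemma~\ref{lem:round} gives $r\geq(k+6)/2\geq|w|$.

\item[Case $t\geq1$.] By Item~\ref{it:weights} of Lemma~\ref{lem:lift}, each of the $t$ segments has the same weights as the segment $6\rho$ places later. By Item~\ref{it:decode} of Observation~\ref{obs:basic}, a factor of length $t$ is repeated in $\vv$ at distance $6\rho$. The choice of $\vv$ gives
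$$
r\geq\rho\geq t\,\frac{5k-1}{6}\geq 3t\,\frac{k+6}{4}\geq|w| ,
$$
where the third inequality holds because $k\geq56$.\qedhere
\end{description}
\end{proof}

\begin{lemma}\label{lem:short}
If $h=1$, or if none of the cells $j,\dots,j+h-1$ is a post, then $|w|\leq r$.
\end{lemma}

\begin{proof}
The form of $S$ and $T$ gives $h\leq4$ and $|w|\leq6$. Suppose that $r<|w|$, so that $r\leq5$. Since $r_iK\leq j'-j\leq r_i(K+2)$ for every $i$, all $r_i$ equal $r$. Weights alternate along an orbit, so Item~\ref{it:weights} of Lemma~\ref{lem:lift} shows that
\begin{equation}\label{eq:odd}
|w|=h\quad\text{if $r$ is odd.}
\end{equation}
This excludes $r=5$. It also excludes $h=1$, for then $|w|=2$ and $r=1$. As $h\geq2$, the last statement of Lemma~\ref{lem:sigma} excludes $r=1$.

The cells $j,\dots,j+h-1$ lie in a group of four cells of types $\mathtt{1LR1}$. So do the cells $j',\dots,j'+h-1$, because none of them is a post. Label the columns of the first group by $1,2,3,4$ and the following columns, cyclically, by $5,6,\dots$. Columns $5,6,7,8$ have types $\mathtt{P2P1}$. The map $\sigma$ acts on columns as follows:
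$$
\begin{array}{ll}
1\mapsto3,\quad2\mapsto2,\quad3\mapsto4&\text{if $\mathtt L$ rests in the current row},\\
1\mapsto2,\quad2\mapsto4,\quad3\mapsto3&\text{if $\mathtt R$ rests in the current row},\\
4\mapsto6,\quad6\mapsto8&\text{always}.
\end{array}
$$
\begin{description}
\item[Case $r=2$.] The map $\sigma^2$ translates all the cells $j,\dots,j+h-1$ by the same amount. By Table~\ref{tab:shifts}, this forces $h=2$ and the columns $1,2$, with $\mathtt L$ resting in the row of $j$ and $\mathtt R$ in the next row. The switch in the row of $j$ does not copy the next row, so it is odd. Hence $j$ and $j+1$ both have weight $1$. Thus $|w|=2=r$, a contradiction.

\item[Case $r\in\{3,4\}$.] If $r=3$, then $h=4$ by \eqref{eq:odd}. If $r=4$, then $|w|\geq5$, so either $h=4$, or $h=3$ and two of the $e_i$ equal $2$. In all these cases $\sigma^r$ maps the two cells of the switch onto the two cells of a switch. The moving cell leaves columns $2,3$ in the first step and cannot return within four steps. Hence the second switch lies outside columns $1,\dots,8$. The resting cell keeps its column in the first step, so within four steps it gets no further than column $8$. This is a contradiction.\qedhere
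\end{description}
\end{proof}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c||c|c|c|c|}
\hline
row of $i$&next row&column 1&column 2&column 3&column 4\\
\hline\hline
$\mathtt L$&$\mathtt L$&3&0&3&4\\ \hline
$\mathtt L$&$\mathtt R$&2&2&3&4\\ \hline
$\mathtt R$&$\mathtt L$&1&4&1&4\\ \hline
$\mathtt R$&$\mathtt R$&3&4&0&4\\ \hline
\end{tabular}
\caption{The value $\sigma^2(i)-i-2K$ for the cells $i$ of a group $\mathtt{1LR1}$, according to the type of the resting cell of the switch in two consecutive rows.}\label{tab:shifts}
\end{table}

\section{Proof of Conjecture~\ref{conj:two} for large alphabets}\label{sec:two}

The previous section gives the upper bound.

\begin{proposition}\label{pro:upper}
If $k>1200$, then $R(k,2)\leq1+1/m$.
\end{proposition}

\begin{proof}
Let $w$ be repeated in $\pi(\uu)$ at distance $p\geq2$. Lemmas~\ref{lem:lift}, \ref{lem:long} and~\ref{lem:short} give $p\geq rm\geq|w|m$. Hence $\CR_2(\pi(\uu))\leq1+1/m$.
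\end{proof}

The lower bound holds in a wider range.

\begin{proposition}\label{pro:lower}
If $k\geq7$, then $R(k,2)\geq1+1/m$.
\end{proposition}

\begin{proof}
Suppose not. Then there is a uniformly recurrent two-sided sequence over at most $k$ letters in which
\begin{equation}\label{eq:strict}
p\geq|w|m+1\quad\text{whenever $w$ is repeated at a distance $p\geq2$.}
\end{equation}
Since $m\geq8$, all runs have length $1$ or $2$. Number the runs consecutively by $\Z$. Let run $i$ have length $\lambda_i$, first position $b_i$ and last position $e_i$. In this proof, $\sigma(i)$ denotes the next run of the same letter. Then $\sigma$ is a bijection and $\sigma(i)-i$ is bounded. Define the \textit{delay} and the \textit{charge} of run $i$ by
$$
d_i=b_{\sigma(i)}-e_i-(m+1),\qquad
c_i=d_i+\frac{k-1}{2}\bigl(3-\lambda_i-\lambda_{\sigma(i)}\bigr).
$$
By \eqref{eq:strict}, $d_i\geq0$.

\medskip\noindent\textbf{The average charge is at most $1$.}
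Sum over $N$ consecutive runs of total length $X$. Telescoping separately for each letter gives $\sum(b_{\sigma(i)}-b_i)\leq kX+O(1)$. Moreover, $b_{\sigma(i)}-b_i=d_i+m+\lambda_i$ and $\sum\lambda_{\sigma(i)}=X+O(1)$. Since $m\geq(3k-5)/2$, we obtain
\begin{equation}\label{eq:average}
\sum c_i\leq\Bigl(\frac{3(k-1)}2-m\Bigr)N+O(1)\leq N+O(1).
\end{equation}

\medskip\noindent\textbf{Heavy and light runs.}
Call run $i$ \textit{regular} if $\lambda_i+\lambda_{\sigma(i)}=3$; then $c_i=d_i$. There are two kinds of irregular runs.
\begin{itemize}
\item If $\lambda_i=\lambda_{\sigma(i)}=1$, then $c_i\geq d_i+3$.
\item If $\lambda_i=\lambda_{\sigma(i)}=2$, then \eqref{eq:strict} gives $d_i\geq m-1$, so $c_i\geq k-3\geq4$.
\end{itemize}
Call run $i$ \textit{heavy} if $c_i\geq3$, and \textit{light} otherwise. A light run is regular and has $c_i=d_i\in\{0,1,2\}$. Furthermore,
\begin{equation}\label{eq:separate}
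\sigma(i)\neq\sigma(i-1)+1\quad\text{if run $i-1$ is light.}
\end{equation}
Otherwise the factor of length $2$ starting at $e_{i-1}$ would be repeated at distance $m+d_{i-1}+\lambda_{\sigma(i-1)}\leq m+4\leq2m$.

Suppose that $c_i=0$ and that run $i-1$ is light. Put $z=b_{\sigma(i)}=e_i+m+1$. Then
$$
z-2\leq b_{\sigma(i-1)}=z-\lambda_i+d_{i-1}\leq z+2-\lambda_i=e_{\sigma(i)} .
$$
Hence $\sigma(i-1)<\sigma(i)$, and by \eqref{eq:separate} another run lies between these two. The only possibility is that $\sigma(i-1)$ consists of the position $z-2$ and some run $\sigma(f)$ consists of the position $z-1$. In particular $\lambda_i=2$, and $\lambda_{i-1}=2$ by regularity. Since $d_f=e_i-1-e_f\geq0$ and $f\neq i-1$, we have $f\leq i-2$. Therefore
\begin{equation}\label{eq:f}
d_f\geq3,\quad\text{with equality only if }f=i-2 .
\end{equation}
In particular, run $f$ is heavy.

\medskip\noindent\textbf{Moving the charge.}
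Each run $i$ with $c_i=0$ takes one unit of charge. It takes it from run $i-1$ if that run is heavy, and from the run $f=\sigma^{-1}(\sigma(i)-1)$ otherwise. A heavy run gives at most one unit in each of these two ways. Hence all final charges are at least $1$.

Charge moves over bounded distances, so \eqref{eq:average} also holds for the final charges. The final charge of a run depends only on a bounded neighbourhood of the run. By uniform recurrence, a value greater than $1$ would occur with positive density, contrary to \eqref{eq:average}. Thus all final charges equal $1$.

It follows that no run has $c_i=2$, and that every heavy run $f$ has $c_f=3$ and gives a unit in both ways. By \eqref{eq:f} and the bounds for irregular runs, such a run is regular and has $d_f=3$. Its two recipients are therefore $f+1$ and $f+2$. By the description above, the runs $f,f+1,f+2$ all have length $2$. Consequently all runs are regular, and every run of length $1$ has $c_i=d_i=1$.

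We claim that some run $i$ has $\lambda_i=1$ and $d_{i-1}=d_i=1$. If there is a heavy run $f$, take $i=\sigma(f)$; its predecessor $\sigma(f+1)$ also has length $1$. If there is none, then all charges were $1$ from the start, and any run of length $1$ will do. Such a run exists by regularity. For this $i$ we have $b_{\sigma(i)}=b_{\sigma(i-1)}+1$, which contradicts \eqref{eq:separate}.
\end{proof}

Propositions~\ref{pro:upper} and~\ref{pro:lower} together give the first main result.

\begin{theorem}\label{thm:two}
For every $k>1200$,
$$
R(k,2)=1+\frac1{\lfloor3k/2\rfloor-2}.
$$
\end{theorem}

\section{Disproof of Conjecture~\ref{conj:three}}\label{sec:three}

We colour each position of a ternary sequence according to the factors of length $2$ that occur near it. If $\CR_\ell$ is too small, the resulting colouring has two incompatible properties.

Call a word over $\{0,1,2\}$ a \textit{window} if it has length $360$ and contains none of the six words
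\begin{equation}\label{eq:six}
0^{120},\quad1^{120},\quad2^{120},\quad(01)^{60},\quad(02)^{60},\quad(12)^{60}.
\end{equation}
Below, $a,b,c$ denote the three letters in some order. A window has the \textit{colour} $\{a,b\}$ if it contains both $ab$ and $ba$. There are three colours, and a window may have several. A window is \textit{cyclic} if it contains all of $01,12,20$ or all of $10,21,02$. We refer to these two triples as the two \textit{cycles}.

\begin{lemma}\label{lem:window}
Let $W$ be a window that is not cyclic.
\begin{enumerate}
\item $W$ has at least one colour.
\item If $\{a,b\}$ is its only colour, then $W$ contains $aa$ or $bb$. If moreover $W$ does not contain $bb$, then it contains $aaba$.
\end{enumerate}
\end{lemma}

\begin{proof}
Runs in $W$ have length at most $119$. If $W$ had no colour, no letter could occur in two different runs. Then $|W|\leq357$, which is false.

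Let $\{a,b\}$ be the only colour. The word $W$ cannot contain both a factor from $\{ac,bc\}$ and a factor from $\{ca,cb\}$, since this would give another colour or a cycle. Hence the letters $c$ form a prefix or a suffix of $W$. The rest of $W$ is a word over $\{a,b\}$ of length at least $241$. Its first $121$ letters do not alternate, so they contain $aa$ or $bb$. If $bb$ does not occur, the run containing the first $aa$ ends within the first $238$ letters of this word and is followed by $ba$.
\end{proof}

Fix $q\geq2$, and call integers $s,t$ \textit{neighbours} if $2q-1\leq|s-t|\leq3q-1$. When integers carry sets of colours, an interval is \textit{monochromatic} if some colour is carried by all its points.

\begin{lemma}\label{lem:colouring}
With three colours, it is impossible to give every $t\in[0,24q]$ a non-empty set of colours so that both of the following hold.
\begin{description}
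\item[(C1)] Neighbours have no common colour.
\item[(C2)] For every $t\in[0,15q]$, at least one of the intervals $[t,t+q]$ and $[t+5q-2,t+6q-2]$ is monochromatic.
\end{description}
\end{lemma}

\begin{proof}
Suppose that it is possible. Call $t\in[0,20q]$ \textit{good} if $[t,t+q]$ is monochromatic, and \textit{bad} otherwise. Label each good point by a colour common to its interval.

Consecutive good points $t,t+1$ have the same label. Otherwise $t+1$ and $t+q$ would carry both labels. Their respective neighbours $t+2q$ and $t+4q-1$ would then both carry the third colour, although they are neighbours of each other.

Hence $q$ consecutive good points would give a monochromatic interval $[t,t+2q-1]$, contrary to (C1). By (C2), there are also no $q$ consecutive bad points in $[0,15q]$.

Split $[0,20q]$ into maximal intervals of good points and of bad points. The first twelve of them have at most $q-1$ points each and lie in $[0,15q]$. Among these, choose consecutive intervals $Z_0,\dots,Z_{10}$ with $Z_0$ good, and put $z_i=\#Z_i$. The intervals with odd index are bad, and each good interval has a single label.

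Let $t<t'$ be good points with the same label and with a bad point between them. Then $t'-t>q$, since otherwise $[t,t'+q]$ would be monochromatic. The distances between $[t,t+q]$ and $[t',t'+q]$ fill the interval $[t'-t-q,t'-t+q]$. Thus (C1) forces $t'-t\geq4q$. Two of the four good intervals $Z_{i-1},Z_{i+1},Z_{i+3},Z_{i+5}$ have the same label, so
\begin{equation}\label{eq:five}
z_i+\dots+z_{i+4}\geq4q-1\qquad\text{for }i=1,3,5 .
\end{equation}

Now let $i\in\{1,3\}$. By (C2), the translate of $Z_i$ by $5q-2$ is an interval of good points. Its last point lies to the right of $Z_{i+5}$, because $z_{i+1}+\dots+z_{i+5}\leq5q-5$. As $Z_{i+6}$ is bad, the whole translate lies to the right of $Z_{i+6}$. Therefore
\begin{equation}\label{eq:seven}
z_i+\dots+z_{i+6}\leq5q-2\qquad\text{for }i=1,3 .
\end{equation}
Subtracting \eqref{eq:five} for $i+2$ from \eqref{eq:seven} for $i$ gives $z_1+z_2\leq q-1$ and $z_3+z_4\leq q-1$. Hence $z_1+\dots+z_5\leq3q-3$, which contradicts \eqref{eq:five}.
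\end{proof}

We can now prove the second main result.

\begin{theorem}\label{thm:three}
For every $\ell\geq1$,
$$
R(3,\ell)\geq1+\frac4{3\ell+1804}.
$$
In particular, $R(3,\ell)>1+1/\ell$ for every $\ell>1804$.
\end{theorem}

\begin{proof}
Put $q=\lceil(\ell+361)/2\rceil$ and $M=(3q+359)/2$. Then $M\leq(3\ell+1804)/4$, so it suffices to show that no ternary sequence $\xx$ has $\CR_\ell(\xx)\leq1+1/M$. Suppose that $\xx$ is such a sequence. Then
\begin{equation}\label{eq:M}
p\geq|w|M\quad\text{whenever $w$ is repeated in $\xx$ at a distance $p\geq\ell$.}
\end{equation}

Consider the first $120M=180q+21540$ positions. By \eqref{eq:M}, any two occurrences of the same word from \eqref{eq:six} at these positions differ by less than $\ell$. The occurrences of all six words are therefore covered by six intervals of at most $\ell\leq2q$ points each. The remaining positions form at most seven intervals, and one of them has at least $24q+360$ points. After deleting a prefix of $\xx$, we may thus assume that
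$$
W_t=x_tx_{t+1}\cdots x_{t+359}
$$
is a window for every $t\in[0,24q]$.

Let $t-s\geq2q-1$, and let $w$ be a common non-empty factor of $W_s$ and $W_t$. Then $w$ is repeated at a distance $p$ with $\ell\leq p<t-s+360$. Hence \eqref{eq:M} gives the following.
\begin{description}
\item[(A)] If $s,t$ are neighbours, then $W_s$ and $W_t$ have no common factor of length $2$.
\item[(B)] If $2q-1\leq t-s\leq6q-2$, then $W_s$ and $W_t$ have no common factor of length $4$.
\end{description}

We show that no $W_t$ is cyclic. If $W_t$ contains one of the cycles and $s$ is a neighbour of $t$, then $W_s$ has no colour by (A). By Lemma~\ref{lem:window} and (A), $W_s$ contains the other cycle. Starting from $t$, make steps of lengths $2q-1$, $2q-1$, $2q$ in one direction and then two steps of length $3q-1$ back. For at least one choice of direction, this closed walk stays in $[0,24q]$. It has five steps, so $W_t$ contains both cycles. This contradicts (A) for $t$ and $s$.

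Give each $t$ the colours of $W_t$. These sets are non-empty by Lemma~\ref{lem:window}, and (A) implies (C1). To check (C2), let $t\in[0,15q]$ and $s=t+3q-1$. The two intervals in (C2) consist of the neighbours of $s$.
\begin{description}
\item[Case 1: $s$ has at least two colours.] All neighbours of $s$ carry the remaining colour, so both intervals are monochromatic.

\item[Case 2: $s$ has exactly one colour.] By Lemma~\ref{lem:window}, we can name the letters so that this colour is $\{b,c\}$ and $W_s$ contains $bb$. Suppose that neither interval is monochromatic. Then each of them contains a point without the colour $\{a,c\}$. By (A), the window at such a point has only the colour $\{a,b\}$ and does not contain $bb$. By Lemma~\ref{lem:window}, it contains $aaba$. The distance between the two points lies in $[4q-2,6q-2]$, which contradicts (B).
\end{description}
Thus (C1) and (C2) both hold, contrary to Lemma~\ref{lem:colouring}.
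\end{proof}

\section{Comments and open problems}

\begin{itemize}
\item For $7\leq k\leq1200$ we have proved only the lower bound on $R(k,2)$. The constant $1200$ comes from the room needed to write the letters of $\vv$ into the segments, and we have not optimized it. Some small alphabets may be true exceptions, as $k=3$ and $k=4$ are in Dejean's theorem; compare the computations in \cite{IOS05}. It remains to find all exceptions.

\item By Theorem~\ref{thm:three} and the upper bound in \cite{Rum10}, the numbers $\ell\,(R(3,\ell)-1)$ are bounded and have lower limit at least $4/3$. Conjecture~\ref{conj:three} therefore fails even asymptotically. We do not know whether these numbers converge, nor the least $\ell$ for which the conjecture fails.

\item Ilie, Ochem and Shallit \cite{IOS05} also conjectured that $R(4,\ell)=1+1/(\ell+2)$ for $\ell\geq2$. The argument of Section~\ref{sec:three} depends on having only three colours, and it does not decide this conjecture.
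\end{itemize}

\end{document}
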